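\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\HPD}{\mathcal{H}^{PD}}
\newcommand{\HSPD}{\mathcal{H}^{SPD}}

\title{Optimal Secret and Deniable Communication:\\ A Short Proof by Sorting Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender's message must be independent of the state, and the receiver's reaction to it must be explainable by a public baseline message alone. Cheng, Kim, and Tam (2026) show that if at most one baseline message has a non-monotone likelihood, then one direction-ordered communication is best for every single-crossing receiver. This paper gives a short, self-contained proof of their theorem. We sort the messages of any competing communication by the actions they induce. One identity then lets the receiver match or beat the competitor, with no rearrangement of information structures. The conclusion is also stronger: she does at least as well in every state, and not only on average.
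\end{abstract}

\newpage
\section{Introduction}

A tip can be exposed in two ways. An observer may read it, or may notice that its recipient behaves as no uninformed person would. \citet{ckt2026}, henceforth CKT, ask how much can be communicated when both kinds of exposure must be avoided. In their model a receiver sees a public baseline message together with a message from a sender. \emph{Secrecy} asks that the sender's message, taken alone, be independent of the state. \emph{Plausible deniability} asks that whatever the receiver does be optimal, for some admissible single-crossing utility, given the baseline message alone.

Their main result is that this problem has a solution that does not depend on the receiver's utility, provided that at most one baseline message has a non-monotone likelihood. In each state, spread the baseline messages over the unit interval, with the decreasing ones on the left, the increasing ones on the right, and the exceptional one in the gap between them. The sender reports the location. Every admissible receiver weakly prefers this \emph{direction-ordered} communication to every other feasible one.

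CKT prove this by successive improvement. They first reduce an arbitrary feasible communication to a coloring of the unit interval. They then repair the coloring by swaps, which requires a case analysis for a single swap and another within an induction over states. Finally, they show that all fully repaired colorings are equivalent.

This paper compares the two communications directly. Take any feasible competitor and any way of responding to it. After a monotone baseline message, the receiver can simply copy that response. For the exceptional message, fill the gap in each state with the actions taken under the competitor, from highest to lowest, giving each a length equal to its probability. A one-line identity shows that the boundaries between these actions move left as the state rises. Thus, at a fixed location, the competitor's action \emph{falls} with the state. A single-crossing receiver can always replace a falling action by a constant one without losing in any state, and this completes the proof (Theorem \ref{thm:main}).

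We use no result of CKT. The proof rests on their characterization of plausible deniability (Theorem \ref{thm:PD}), which we derive in a few lines. Their remaining two theorems, on the frontier and on sparse non-monotone messages, are short by-products (Theorems \ref{thm:frontier} and \ref{thm:sparse}). Our theorem numbers match theirs.

\medskip

Section \ref{sec:lit} reviews earlier work, and Section \ref{sec:model} recalls the model. Section \ref{sec:constraints} treats the two constraints and builds the direction-ordered communication. Section \ref{sec:optimal} establishes its optimality. Section \ref{sec:discussion} comments on the argument, and Section \ref{sec:conclusion} closes. Complete proofs appear in the appendix.

\subsection{Related Literature}\label{sec:lit}

The closest work is CKT, whose proof of the main theorem is the only one we know. The model, the four theorems, the direction-ordered communication, and the decomposition of monotone likelihoods into tails are theirs. The two-state perturbation in our proof of Lemma \ref{lem:rational} is also adapted from their paper. What we add is the direct comparison, through the identity \eqref{eq:key}, and the state-by-state conclusion of Theorem \ref{thm:main}.

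Our method comes from the comparison of experiments in monotone decision problems. Matching quantiles state by state is the idea behind the order of \citet{lehmann1988}. The observation that a decreasing action plan is dominated by a constant one (Lemma \ref{lem:constant}) is a step in the extension of Lehmann's theorem by \citet{quah2009}, and we include its short proof. \citet{kim2023} develops the related idea of garbling with noise that runs against the state. Section \ref{sec:lehmann} explains why these ideas apply although the messages here have no given order.

Finally, the secrecy constraint goes back to \citet{shannon1949}, and the representation of an experiment on the unit interval to \citet{green2022}. \citet{strack2024} use reordered quantiles to describe the most informative signals that are independent of a protected variable. The proof of Theorem \ref{thm:frontier}, like that of CKT, is a construction of this kind.

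\section{The Model}\label{sec:model}

We follow CKT, with a sender (he) and a receiver (she). Monotonicity is always meant weakly.

\subsection{Setup}

States belong to $\Omega=\{1,\dots,n\}$ and are drawn from a full-support prior $\mu$. Actions belong to a finite, linearly ordered set $A$, which contains a default action $a_0$ that is neither its least nor its greatest element. A baseline $f:\Omega\to\Delta(X)$ on a finite set $X$ is given. The sender picks a finite set $Y$ and a \emph{joint information structure} $h:\Omega\to\Delta(X\times Y)$ with $X$-marginal $f$, and the receiver observes $(x,y)$. A set in place of a message denotes a sum, as in $h(X',y|\omega)=\sum_{x\in X'}h(x,y|\omega)$.

A utility $u:A\times\Omega\to\mathbb R$ is \emph{single-crossing} if, whenever $a'>a$, the sign (in $\{-1,0,1\}$) of $u(a',\omega)-u(a,\omega)$ is increasing in $\omega$. Let $\U$ be the set of single-crossing utilities for which $a_0$ is the unique optimal action under $\mu$.

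\subsection{Secrecy and Plausible Deniability}

\begin{definition}
A structure $h$ satisfies \textbf{secrecy} if $h(X,y|\omega)$ equals a number $g(y)$ that does not depend on $\omega$, for each $y$. It satisfies \textbf{plausible deniability} if, for each $u\in\U$ and each $(x,y)$ of positive probability, the optimal action taken after $(x,y)$ is also optimal for some $\tilde u\in\U$ under the posterior given $x$ alone.
\end{definition}

Our results hold however the receiver breaks ties. We write $\HPD$ for the structures that satisfy plausible deniability, and $\HSPD$ for those that satisfy both constraints.

\subsection{Sender's Communication Problem}

A \emph{decision rule} assigns a possibly random action to each $(x,y)$. One structure \emph{dominates} another if, for every $u\in\U$, it gives a weakly higher expected payoff under optimal rules. It \emph{Blackwell dominates} the other if the other is a garbling of it, and this implies dominance. A \emph{greatest element} of a set of structures is a member that dominates all members. The \emph{frontier} consists of the members that no member strictly dominates. The question is when $\HSPD$ has a greatest element.

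\section{Plausible Deniability and Secrecy}\label{sec:constraints}

\subsection{Characterization of Plausible Deniability}

Call an action \emph{rationalizable} at a nonzero likelihood $v:\Omega\to\mathbb R_+$ if it maximizes $\sum_\omega\mu(\omega)v(\omega)u(\cdot,\omega)$ for some $u\in\U$.

\begin{lemma}\label{lem:rational}
The action $a_0$ is rationalizable at every $v$. An action $a>a_0$ is rationalizable at $v$ if and only if $v$ is not decreasing, and an action $a<a_0$ if and only if $v$ is not increasing. A rationalizable action is the unique maximizer for some $u\in\U$.
\end{lemma}

Split $X$ into three classes. The class $D$ holds the messages $x$ with $f(x|\cdot)$ decreasing, constants included. The class $I$ holds the other messages with $f(x|\cdot)$ increasing. The class $S$ holds the rest. Messages in $D\cup I$ are called \emph{directional}.

\begin{theorem}\label{thm:PD}
A structure $h$ belongs to $\HPD$ if and only if, for all $y$, $h(d,y|\cdot)$ is decreasing for each $d\in D$ and $h(i,y|\cdot)$ is increasing for each $i\in I$. In that case $h(d,y|\cdot)$ is constant whenever $f(d|\cdot)$ is.
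\end{theorem}

\subsection{Secrecy and Signal Representation}\label{sec:signal}

Let $T=[0,1)$ carry the Lebesgue measure $\lambda$.\footnote{CKT use $[0,1]$. The endpoint is a null set and plays no role.} A \emph{signal representation} of $f$ is a measurable map $\psi:\Omega\times T\to X$ with $\lambda\{t:\psi(\omega,t)=x\}=f(x|\omega)$ for all $x$ and $\omega$. Grouping locations $t$ that have the same map $\psi(\cdot,t)$ gives finitely many cells $T_y$. The associated \emph{signal-based} structure is
\[
h_\psi(x,y|\omega)=\lambda\{t\in T_y:\psi(\omega,t)=x\}.
\]
It satisfies secrecy, with $g(y)=\lambda(T_y)$. A receiver who sees $(x,y)$ can draw $t$ uniformly from $T_y$. Because $\psi(\omega,\cdot)$ is constant on each cell, we may therefore \emph{treat her as observing $(\psi(\omega,t),t)$, with $t$ uniform on $T$}.

Define the decreasing functions
\[
T_1(\omega)=f(D|\omega),\qquad T_2(\omega)=1-f(I|\omega).
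\]
The \emph{gap} in state $\omega$ is the interval $[T_1(\omega),T_2(\omega))$, whose length is $f(S|\omega)$.

\begin{definition}
A representation is \textbf{direction-ordered} if, in each state, it takes values in $D$ to the left of the gap, in $S$ on the gap, and in $I$ to the right of the gap.
\end{definition}

To build one, associate with each directional $x$ and each $k\in\Omega$ a \emph{tail} and an increment:
\begin{align*}
\Omega_{x,k}&=\{1,\dots,k\}, & \delta_kf(x)&=f(x|k)-f(x|k+1), &&\text{if }x\in D,\\
\Omega_{x,k}&=\{k,\dots,n\}, & \delta_kf(x)&=f(x|k)-f(x|k-1), &&\text{if }x\in I.
\end{align*}
Likelihoods at $0$ and $n+1$ are read as zero, so all increments are nonnegative. Define $\delta_kh(x,y)$ in the same way from $h(x,y|\cdot)$. By telescoping,
\begin{equation}\label{eq:tel}
f(x|\omega)=\sum_{k:\,\omega\in\Omega_{x,k}}\delta_kf(x),
\qquad
h(x,y|\omega)=\sum_{k:\,\omega\in\Omega_{x,k}}\delta_kh(x,y).
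\end{equation}

\paragraph{The block representation}
For each directional $x$ and each $k$, take a half-open \emph{block} $B_{x,k}$ of length $\delta_kf(x)$. Lay the $D$-blocks end to end, rightward from $0$, in decreasing order of $k$. Lay the $I$-blocks end to end, leftward from $1$, in increasing order of $k$. In state $\omega$, put $\psi^*(\omega,t)=x$ on every block $B_{x,k}$ with $\omega\in\Omega_{x,k}$, and divide the gap among the messages $s\in S$ in intervals of lengths $f(s|\omega)$. Write $h^*=h_{\psi^*}$.

Call a representation \emph{aligned} if, for every $t$ and every directional $x$, the set $\{\omega:\psi(\omega,t)=x\}$ is empty or is one of the tails $\Omega_{x,k}$.

\begin{lemma}\label{lem:block}
The map $\psi^*$ is an aligned, direction-ordered representation of $f$. Every aligned representation $\psi$ has $h_\psi\in\HSPD$.
\end{lemma}

\begin{example}\label{ex}
Let $n=3$ and $X=\{d,s,i\}$, with $f(d|\cdot)=(\frac12,0,0)$, $f(s|\cdot)=(\frac12,1,\frac12)$, and $f(i|\cdot)=(0,0,\frac12)$. The left table shows $\psi^*$. The right table shows a competitor $h\in\HSPD$ with two equally likely messages $y$ and $y'$.\footnote{This is the configuration that CKT use to illustrate their single-crossing swap.}
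\[
\begin{array}{c|cc}
\psi^* & [0,\frac12) & [\frac12,1)\\ \hline
\omega=1 & d & s\\
\omega=2 & s & s\\
\omega=3 & s & i
\end{array}
\qquad\qquad
\begin{array}{c|cc}
h & \ y\ & \ y'\ \\ \hline
\omega=1 & d & s\\
\omega=2 & s & s\\
\omega=3 & i & s
\end{array}
\]
\end{example}

Here $(s,y)$ identifies state $2$, which no observation under $h^*$ does. So $h$ is not a garbling of $h^*$, and a proof that $h^*$ dominates $h$ has to use single crossing.

\section{The Information Frontier and Optimal Communication}\label{sec:optimal}

\subsection{The Information Frontier}

Applying the block construction separately for each message of the sender gives the following result. It is not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:frontier}
For each $h\in\HSPD$ there is an aligned representation $\psi$ such that $h_\psi\in\HSPD$ Blackwell dominates $h$.
\end{theorem}

Each frontier point is therefore equivalent to a signal-based structure in which the posterior after a directional message is the prior restricted to a tail.

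\subsection{Almost-Directional Baseline Structures}

The baseline is \emph{almost-directional} if $|S|\le1$. The first assertion below is the main theorem of CKT, and the second strengthens it.

\begin{theorem}\label{thm:main}
If $f$ is almost-directional, then the direction-ordered structure $h^*$ is a greatest element of $\HSPD$. Moreover, for every $h\in\HSPD$, every single-crossing $u$, and every decision rule under $h$, some decision rule under $h^*$ gives a weakly higher expected payoff in each state.
\end{theorem}

Once Theorem \ref{thm:PD} is in hand, preferences enter only through the next lemma, which is due to \citet{quah2009}.

\begin{lemma}\label{lem:constant}
Let $u$ be single-crossing, let $\Omega'\subseteq\Omega$ be nonempty, and let $b:\Omega'\to A$ be decreasing. Then some $a\in b(\Omega')$ satisfies $u(a,\omega)\ge u(b(\omega),\omega)$ for all $\omega\in\Omega'$.
\end{lemma}

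\subsubsection{Sketch of the Proof of Theorem \ref{thm:main}}

In Example \ref{ex}, suppose that the receiver takes $b$ after $(s,y)$ and $b'$ after $(s,y')$, with $b\ge b'$. Fill each state's gap with these actions, higher action first, using their probabilities under $h$ as lengths:
\[
\begin{array}{c|cc}
 & [0,\frac12) & [\frac12,1)\\ \hline
\omega=1 &  & b'\\
\omega=2 & b & b'\\
\omega=3 & b' &
\end{array}
\]
Each row reproduces her behavior under $h$. Under $h^*$ she sees the column but not the row, so she needs one action per column. On the right she takes $b'$. On the left she takes $b$, unless $b'$ is strictly better in state $3$. In that case $b'$ is also better in state $2$, by single crossing, and she takes $b'$. Either way she loses in no state.

What makes this work is that the actions fall as we read down a column, and this is always so. The boundary after the first $j$ messages lies at
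\[
\sum_{m\le j}\big[h(D,y_m|\omega)+h(s,y_m|\omega)\big]+\sum_{m>j}h(D,y_m|\omega).
\]
By secrecy, each bracket equals $g(y_m)-h(I,y_m|\omega)$. By plausible deniability, every term is then decreasing in $\omega$. The boundaries thus move left as the state rises, and Lemma \ref{lem:constant} applies at each location.

\subsection{Beyond Almost-Directional Baseline Structures}

If the gaps of different states are disjoint, a message in $S$ and its location reveal the state. The number of such messages is then irrelevant.

\begin{theorem}\label{thm:sparse}
Suppose that, for each $1<k<n$,
\[
f(S|k)\le\min\big\{f(D|k-1)-f(D|k),\ f(I|k+1)-f(I|k)\big\}.
\]
Then $h^*\in\HSPD$ Blackwell dominates every member of $\HPD$. Hence it is a greatest element of both $\HPD$ and $\HSPD$.
\end{theorem}

\section{Discussions}\label{sec:discussion}

\subsection{Relation to the Lehmann Order}\label{sec:lehmann}

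CKT set the Lehmann order aside because pairs $(x,y)$ have no natural order. Our proof avoids this obstacle by fixing $x$ and letting the receiver's own decision rule order $Y$. This is legitimate because the boundaries are decreasing in the state for \emph{every} ordering of $Y$. The competitor need not have monotone likelihood ratios, and the rule need not be optimal.

\subsection{On the Modeling Assumptions}

The hypothesis $|S|\le1$ is used only to recover $h(s,y|\omega)$ as the residual $g(y)-h(D,y|\omega)-h(I,y|\omega)$. With several non-monotone messages, secrecy determines only their total in this way.

The prior plays almost no part. Neither $\HSPD$, by Theorem \ref{thm:PD}, nor $h^*$ depends on it. The second assertion of Theorem \ref{thm:main} therefore makes $h^*$ best in $\HSPD$ for any single-crossing receiver whose objective is increasing in her statewise expected payoffs. This includes a receiver who maximizes her worst-case payoff over a set of priors.

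\section{Conclusion}\label{sec:conclusion}

Secrecy and plausible deniability together force every feasible communication, once it is sorted by actions and laid over the direction-ordered one, to move the receiver's action against the state. Single crossing says that such movement has no value. This accounts for the optimality of direction-ordered communication, and shows that it holds state by state.

\appendix
\part*{Appendix}
\numberwithin{equation}{section}

\section{Proofs for Section \ref{sec:constraints}}

\subsection{Proof of Lemma \ref{lem:rational}}

\begin{proof}
For $a_0$, take $u(a,\omega)=-\mathbf 1\{a\ne a_0\}$. Reversing the orders of both $\Omega$ and $A$ leaves $\U$ unchanged, so it remains to treat $a>a_0$.

Suppose $v$ is decreasing. Take $u\in\U$, and put $r(\omega)=\mu(\omega)[u(a,\omega)-u(a_0,\omega)]$ and $R_k=\sum_{\omega\le k}r(\omega)$. Then $R_n<0$. In fact every $R_k$ is negative: if $r(k)<0$, all its terms are negative, and otherwise the omitted terms are nonnegative, so $R_k\le R_n$. With $v(n+1)=0$,
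\[
\sum_\omega v(\omega)r(\omega)=\sum_k[v(k)-v(k+1)]R_k<0,
\]
because the brackets are nonnegative and sum to $v(1)>0$. So $a$ is strictly worse than $a_0$ at $v$.

Suppose instead that $v(k)<v(k+1)$ for some $k<n$. Pick $c$ with $v(k)/v(k+1)<c<1$. Let $r(k)=-1$ and $r(k+1)=c$, and let $r=-\epsilon$ below $k$ and $r=\epsilon$ above $k+1$. For small $\epsilon>0$,
\[
\sum_\omega r(\omega)<0<\sum_\omega v(\omega)r(\omega).
\]
Set $u(a,\cdot)=r/\mu$ and $u(a_0,\cdot)=0$, and give all other actions the constant payoff $-M$, where $M>\max|r/\mu|$. The difference between $a$ and $a_0$ crosses zero once, from below, and every other difference has constant sign. Thus $u\in\U$, and $a$ is the unique maximizer at $v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:PD}}

\begin{proof}
By Lemma \ref{lem:rational}, an action rationalizable at $h(x,y|\cdot)$ is the unique optimum for some $u\in\U$. So, under any tie-breaking, $h\in\HPD$ exactly when every action rationalizable at a nonzero $h(x,y|\cdot)$ is rationalizable at $f(x|\cdot)$. There are actions on both sides of $a_0$. By the lemma again, the requirement is therefore that $h(x,y|\cdot)$ be decreasing whenever $f(x|\cdot)$ is, and increasing whenever $f(x|\cdot)$ is. This is the stated condition, together with constancy of $h(d,y|\cdot)$ for constant $f(d|\cdot)$. The latter follows from the former, since decreasing functions with a constant sum are constant.
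\end{proof}

\subsection{Proof of Lemma \ref{lem:block}}

\begin{proof}
The $D$-blocks used in state $\omega$ are those with $k\ge\omega$. They were laid first, so by \eqref{eq:tel} they fill $[0,T_1(\omega))$. Likewise, the $I$-blocks used in state $\omega$ fill $[T_2(\omega),1)$. As $T_1\le T_2$, the map $\psi^*$ is well defined and direction-ordered. By \eqref{eq:tel} and the division of the gap, it gives each $x$ the length $f(x|\omega)$. It is aligned because each $t$ lies in at most one $D$-block and at most one $I$-block.

If $\psi$ is aligned and $x$ is directional, then $h_\psi(x,y|\cdot)$ is a nonnegative multiple of the indicator of some $\Omega_{x,k}$. Theorem \ref{thm:PD} gives $h_\psi\in\HPD$, and every signal-based structure satisfies secrecy.
\end{proof}

\section{Proofs for Section \ref{sec:optimal}}

\subsection{Proof of Theorem \ref{thm:frontier}}

\begin{proof}
Divide $T$ into intervals $J_y$ of lengths $g(y)$, discarding messages with $g(y)=0$. By secrecy, $f_y(x|\omega)=h(x,y|\omega)/g(y)$ is an information structure. By Theorem \ref{thm:PD}, it is decreasing for $x\in D$ and increasing for $x\in I$, which is all that the block construction needs. Carry out that construction for $f_y$, keeping the classes $D$, $S$, $I$, and rescale it to $J_y$. Together these maps form an aligned $\psi$ with
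\[
\lambda\{t\in J_y:\psi(\omega,t)=x\}=h(x,y|\omega).
\]
Summing over $y$ shows that $\psi$ represents $f$, so $h_\psi\in\HSPD$ by Lemma \ref{lem:block}. Replacing $t$ by the index $y$ of its interval garbles $h_\psi$ into $h$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:constant}}

\begin{proof}
We induct on $|\Omega'|$, the case of one state being trivial. Let $k=\max\Omega'$, and let $a$ work for $\Omega'\setminus\{k\}$. Since $b$ is decreasing, $a\ge b(k)$. If $u(a,k)\ge u(b(k),k)$, then $a$ works for $\Omega'$. Otherwise, single crossing gives $u(b(k),\omega)>u(a,\omega)\ge u(b(\omega),\omega)$ for all $\omega<k$ in $\Omega'$, and $b(k)$ works.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By Lemma \ref{lem:block}, $\psi^*$ is direction-ordered and $h^*\in\HSPD$. Fix $h\in\HSPD$, a single-crossing $u$, and a decision rule $\alpha$ under $h$. A random rule is a mixture of pure ones, so we may take $\alpha$ to be pure. We construct a rule $\beta(x,t)$ such that, for every $x$ and $\omega$,
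\begin{equation}\label{eq:goal}
\int_{\{t:\,\psi^*(\omega,t)=x\}}u(\beta(x,t),\omega)\,dt\ \ge\ \sum_y h(x,y|\omega)\,u(\alpha(x,y),\omega).
\end{equation}
As noted in Section \ref{sec:signal}, the receiver can implement $\beta$ under $h^*$. Summing \eqref{eq:goal} over $x$ thus proves the second assertion. Taking $\alpha$ optimal and averaging over $\mu$ proves the first.

\medskip\noindent\textbf{Directional messages.}
Let $x\in D\cup I$. The numbers $\delta_kh(x,y)$ are nonnegative by Theorem \ref{thm:PD}, and their sum over $y$ is $\delta_kf(x)$. So we can cut each block $B_{x,k}$ into intervals of these lengths, labeled by $y$. By \eqref{eq:tel}, in state $\omega$ the message $x$ occurs with the label $y$ with probability $h(x,y|\omega)$. Setting $\beta(x,t)=\alpha(x,y)$ on intervals labeled $y$ gives \eqref{eq:goal} with equality.

\medskip\noindent\textbf{The non-monotone message.}
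Suppose $S=\{s\}$. Number $Y=\{y_1,\dots,y_N\}$ so that the actions $b_j=\alpha(s,y_j)$ satisfy $b_1\ge\dots\ge b_N$. For $j=0,\dots,N$, define
\begin{equation}\label{eq:key}
\begin{aligned}
c_j(\omega)&:=T_1(\omega)+\sum_{m\le j}h(s,y_m|\omega)\\
&\phantom{:}=\sum_{m\le j}\big[g(y_m)-h(I,y_m|\omega)\big]+\sum_{m>j}h(D,y_m|\omega),
\end{aligned}
\end{equation}
where the equality uses $T_1(\omega)=\sum_m h(D,y_m|\omega)$ and secrecy. The first line shows that the intervals $[c_{j-1}(\omega),c_j(\omega))$ partition the gap and have lengths $h(s,y_j|\omega)$. The second line and Theorem \ref{thm:PD} show that each $c_j$ is decreasing in $\omega$.

Fix $t$ such that $\Omega_t=\{\omega:\psi^*(\omega,t)=s\}$ is nonempty. For $\omega\in\Omega_t$, the index of the interval containing $t$ is $j(\omega,t)=\min\{j:t<c_j(\omega)\}$, which is increasing in $\omega$. Hence $b_{j(\omega,t)}$ is decreasing in $\omega$, and Lemma \ref{lem:constant} provides an action $\beta(s,t)$ with
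\[
u(\beta(s,t),\omega)\ge u(b_{j(\omega,t)},\omega)\qquad\text{for all }\omega\in\Omega_t.
\]
There are finitely many points $c_j(\omega)$, so $\beta(s,\cdot)$ can be chosen to be a step function. Integrating over the gap of state $\omega$ gives \eqref{eq:goal} for $x=s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

\begin{proof}
If $n\le2$, then $S$ is empty and so is every gap. If $n\ge3$, the hypothesis reads $T_2(k)\le T_1(k-1)$ and $T_2(k+1)\le T_1(k)$ for $1<k<n$. Thus $T_2(k+1)\le T_1(k)$ for all $k<n$, and since $T_2$ is decreasing, the gaps are pairwise disjoint.

Fix $h\in\HPD$. After a directional $x$, let the receiver generate $y$ from the labels in the proof of Theorem \ref{thm:main}, whose construction did not use secrecy. After $s\in S$, the location $t$ reveals $\omega$, and she draws $y$ with probability $h(s,y|\omega)/f(s|\omega)$. This garbles $h^*$ into $h$. Finally, $h^*\in\HSPD$ by Lemma \ref{lem:block}.
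\end{proof}

\end{document}
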